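\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\((\roman*)\)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}(2,\R)}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

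\title[Strong factorization of test functions]{Strong factorization of test functions fails on the universal covering group of $\mathrm{SL}(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct test functions on the universal covering group of $\mathrm{SL}(2,\R)$ that are not convolutions of two test functions. This settles a case left open by Dixmier and Malliavin in 1978, and it determines the connected semisimple Lie groups whose algebra of test functions has the strong factorization property. We also prove that on every Lie group of dimension at least two, strong factorization fails if both factors must have small support. The proofs rest on a Titchmarsh-Lions theorem for real analytic perturbations of addition.
\end{abstract}

\maketitle

\section{Introduction}

An algebra has the \emph{strong factorization property} if each of its elements is a product of two elements, and the \emph{weak factorization property} if each element is a finite sum of such products. Cohen \cite{Cohen} proved the strong property for the group algebras $L^1(G)$. Ehrenpreis \cite{Ehrenpreis} asked whether it holds for the convolution algebra $\D(\R^n)$ of test functions. The answer is negative for $n\geq 3$, by Rubel, Squires, and Taylor \cite{RST}, and for $n=2$, by Dixmier and Malliavin \cite{DM}. It is positive for $n=1$, by a theorem of Yulmukhametov \cite{Yul}.

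Dixmier and Malliavin studied the same question on an arbitrary Lie group $G$. They showed that $\D(G)$ always has the weak factorization property. They obtained the strong one whenever the Lie algebra has a basis of \emph{toroidal} elements, that is, of generators of circle subgroups \cite[Th\'eor\`eme 4.9]{DM}. This covers the compact groups and the connected semisimple groups with finite center. Strong factorization passes to quotients, and a connected group that escapes their theorem has as a quotient either $\R$ or the universal covering group $\SLt$ of $\mathrm{SL}(2,\R)$. They therefore singled out these two groups as the main obstacles to a general solution. Yulmukhametov's theorem deals with the first, which leaves:

\begin{problem}[{cf.\ \cite[Introduction]{DM}}]\label{problem}
Is every test function on $\SLt$ a convolution of two test functions?
\end{problem}

Later work has concentrated on vectors in representations. Gimperlein, Kr\"otz, and Lienau \cite{GKL} proved weak factorization for analytic vectors. Strong factorization was established for ultradifferentiable vectors of $\R^n$ in \cite{DPV}, for those of compact groups by Debrouwere, Huttener, and Vindas \cite{DHV}, and for smooth vectors of exponential solvable groups in \cite{CDHVZ}. On noncompact groups these results use rapidly decreasing factors rather than compactly supported ones, so they do not bear on Problem \ref{problem}. To our knowledge it has remained open. We answer it in the negative.

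\begin{theorem}\label{thm:intro}
Every neighborhood of the identity in $\SLt$ contains the support of a nonnegative test function that is not a convolution of two test functions.
\end{theorem}

The obstruction lies entirely in the support. We attach to each hyperbolic triangle an explicit subset of $\SLt$, and we show that a distribution with this kind of support cannot be factored unless one factor is supported at a point (Theorem \ref{thm:main}). In particular, counterexamples exist in every non-quasianalytic class. Together with the positive result of Dixmier and Malliavin, Theorem \ref{thm:intro} solves the strong factorization problem for all connected semisimple groups, and for a somewhat larger class.

\begin{theorem}\label{thm:classification}
Let $G$ be a connected Lie group that does not have $\R$ as a quotient. Then $\D(G)$ has the strong factorization property if and only if $\SLt$ is not a quotient of $G$. For semisimple $G$, this happens if and only if $\SLt$ is not a direct factor of $G$.
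\end{theorem}

Groups that have $\R$ as a quotient are not classified here. On the other hand, we solve the local form of Ehrenpreis' problem on every Lie group. In the factorization theorems for compact groups, one factor may be taken with arbitrarily small support \cite{DM}, \cite[Theorem 7.1]{DHV}. It turns out that the other factor cannot be controlled in the same way.

\begin{theorem}\label{thm:local}
A Lie group $G$ has the following property if and only if $\dim G\leq 1$: for every neighborhood $U$ of the identity there is a neighborhood $V$ of the identity such that each test function supported in $V$ is a convolution of two test functions supported in $U$.
\end{theorem}

The main difficulty in these results is to exclude factors with large supports whose contributions cancel. On $\R^n$ this is done by the theorem of supports of Titchmarsh \cite{Titchmarsh} and Lions \cite{Lions}, whose proofs use commutativity. For other groups, the closest earlier results concern the absence of zero divisors: see Weiss \cite{Weiss} for abelian groups, Garncarek \cite{Garncarek} for supersolvable Lie groups, and Qin \cite{Qin} for twisted convolution. We need to locate the support of a convolution, and to do so on a simple group. Our tool is Theorem \ref{thm:stability}, which says that the theorem of supports is stable under small real analytic perturbations of addition, uniformly in the two distributions. Its proof applies a device from elliptic equations, the touching of subsolutions by paraboloids \cite{Lin,CC}, to the logarithms of Laplace transforms.

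Section \ref{sec:prelim} collects notation and a few standard facts. In Section \ref{sec:result} we state the main result and derive Theorems \ref{thm:intro} and \ref{thm:classification} from it. Section \ref{sec:stability} is the analytic core of the article and contains the perturbed theorem of supports. In Section \ref{sec:ordered} we turn it into an exact statement on ordered Lie groups. The main result is proved in Section \ref{sec:proof}, and Theorem \ref{thm:local} in Section \ref{sec:local}.

\section{Compactly supported distributions and the group $\SLt$}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $|\cdot|_\infty$ for the maximum norm. The closed Euclidean ball with center $x$ and radius $r$ is $\Ball_r(x)$, and $\Ball_r=\Ball_r(0)$. The product $\zeta\cdot z=\sum\zeta_jz_j$ on $\C^n$ is bilinear.

\subsection{Convolution}
Let $G$ be a Lie group with identity $e$, and let $\E'(G)$ be the dual of $C^\infty(G)$. The convolution $g*h$ of $g,h\in\E'(G)$ is the image of $g\otimes h$ under the multiplication map. Thus $\supp (g*h)\subseteq \supp g\cdot\supp h$. A left Haar measure identifies $\D(G)$ with the subalgebra of smooth measures with compact support.

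\begin{lemma}\label{lem:cutoff}
Let $g,h\in\E'(G)$, let $O\subseteq G$ be open, and let $\chi\in C^\infty(G)$. Suppose that $\chi=1$ near $a$ and near $b$ whenever $a\in\supp g$, $b\in\supp h$, and $ab\in O$. Then $(\chi g)*(\chi h)=g*h$ on $O$.
\end{lemma}
\begin{proof}
The distribution $(1-\chi\otimes\chi)(g\otimes h)$ vanishes on $\{(a,b)\mid ab\in O\}$.
\end{proof}

\subsection{The Laplace transform}
For $w\in\E'(\R^n)$ we set
\[
\widehat w(\zeta)=\langle w,e^{\zeta\cdot x}\rangle,\quad \zeta\in\C^n,
\qquad
H_w(\theta)=\sup_{x\in\supp w}\theta\cdot x,\quad\theta\in\R^n .
\]
By the Paley-Wiener-Schwartz theorem \cite[Theorem 7.3.1]{Hormander}, there are $C,N$ such that
\begin{equation}\label{eq:PW}
|\widehat w(\zeta)|\leq C(1+|\zeta|)^Ne^{H_w(\Re\zeta)},\qquad\zeta\in\C^n .
\end{equation}
The theorem of supports \cite[Theorem 4.3.3]{Hormander} states that $H_{g*h}=H_g+H_h$ for the Euclidean convolution of $g,h\in\E'(\R^n)$.

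\begin{lemma}\label{lem:large}
Let $0\neq w\in\E'(\R^n)$, let $\theta\in\R^n$ be a unit vector, and let $s<H_w(\theta)$. There is $\omega\in i\R^n$ such that $\limsup_{R\to\infty}e^{-sR}|\widehat w(R\theta+\omega)|=\infty$.
\end{lemma}
\begin{proof}
Suppose not, and let $\omega\in i\R^n$. The function $t\mapsto\widehat w(t\theta+\omega)$ is the Laplace transform of the image $w_\omega$ of $e^{\omega\cdot x}w$ under $x\mapsto\theta\cdot x$. It has exponential type, has polynomial growth on the imaginary axis, and is $O(e^{st})$ on the positive axis. The Phragm\'en-Lindel\"of principle in two quadrants bounds it by $C(1+|t|)^Ne^{s\Re t}$ for $\Re t\geq0$. Hence $\supp w_\omega\subseteq(-\infty,s]$. Since $\omega$ is arbitrary, $\chi(\theta\cdot x)w$ has zero Fourier transform for each $\chi\in\D((s,\infty))$. This gives $H_w(\theta)\leq s$, a contradiction.
\end{proof}

\subsection{The action on the line}\label{ssec:group}
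We regard $\mathrm{PSL}(2,\R)$ as the group of orientation preserving isometries of the hyperbolic plane $\mathbb H$, whose ideal boundary we identify with $\R/2\pi\Z$. Then $\SLt$ is the group of all lifts to $\R$ of the boundary maps of these isometries. Its elements are increasing diffeomorphisms that commute with translation by $2\pi$. Two lifts of one isometry are equal as soon as they agree at a point. The action on $\R$ is transitive, and the stabilizer of a point is isomorphic to the group of increasing affine maps of the line.

Let $\iota_p$ be the half-turn about $p\in\mathbb H$. It sends an ideal point $x$ to the other endpoint of the line from $x$ through $p$. It has a unique lift $s_p\in\SLt$ with $x<s_px<x+2\pi$ for all $x$, and $s_p$ depends continuously on $p$. We shall use two elementary facts.
\begin{itemize}
\item[(H1)] If $p\neq q$, then $\iota_p\iota_q$ is a nontrivial translation along the line $pq$. Its only ideal fixed points are the endpoints of that line.
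\item[(H2)] Let $p$ be a point on a line $\ell$. An element of $\mathrm{PSL}(2,\R)$ that fixes both endpoints of $\ell$ can be written as $\iota_q\iota_p$, and also as $\iota_p\iota_{q'}$, with $q,q'\in\ell$.
\end{itemize}

\section{Hyperbolic triangles and the non-factorization theorem}\label{sec:result}

Let $\Delta\subset\mathbb H$ be a closed triangle with non-collinear vertices $p_1,p_2,p_3$. We write $s_j=s_{p_j}$ and
\[
s_-x=\min_{j}s_jx,\qquad s_+x=\max_js_jx,\qquad x\in\R .
\]
Both $s_-$ and $s_+$ are increasing homeomorphisms of $\R$. The set
\[
K_\Delta=\{c\in\SLt\mid s_-x\leq cx\leq s_+x\text{ for all }x\in\R\}
\]
is closed and contains $s_1,s_2,s_3$.

\begin{lemma}\label{lem:interior}
If $p$ is an interior point of $\Delta$, then $s_p$ is an interior point of $K_\Delta$.
\end{lemma}
\begin{proof}
For each $x$, the line from the ideal point $x$ through $p$ has a vertex of $\Delta$ strictly on either side. Hence $s_-x<s_px<s_+x$. By periodicity and compactness, these inequalities persist when $s_p$ is replaced by a nearby group element.
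\end{proof}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $f\in\E'(\SLt)$ satisfy
\begin{equation}\label{eq:support}
\{s_1,s_2,s_3\}\subseteq\supp f\subseteq K_\Delta .
\end{equation}
If $f=g*h$ with $g,h\in\E'(\SLt)$, then $g$ or $h$ is supported at a single point.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first draw the consequences. For a weight function $\sigma$ in the sense of \cite{BMT}, we denote by $\E^{(\sigma)}$ the associated Beurling class of ultradifferentiable functions; see \cite[Section 2]{DHV} for its definition on manifolds.

\begin{corollary}\label{cor:test}
Let $V$ be a neighborhood of $e$ in $\SLt$ and let $\sigma$ be a non-quasianalytic weight function. There is a nonnegative $f\in\E^{(\sigma)}(\SLt)$ with compact support in $V$ such that, in every factorization of $f$ in $\E'(\SLt)$, one factor is supported at a single point. In particular, Theorem \ref{thm:intro} holds.
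\end{corollary}
\begin{proof}
If $\Delta$ is small, the set $\{s_p\mid p\in\Delta\}$ has an open neighborhood $W$ with compact closure in $s_1V$. Let $O$ be the intersection of $W$ with the interior of $K_\Delta$. By Lemma \ref{lem:interior}, $s_1,s_2,s_3\in\overline O$. Choose nonnegative $\varphi_k\in\E^{(\sigma)}$, supported in $O$, such that the sets $\{\varphi_k>0\}$ cover $O$. The functions of class $\E^{(\sigma)}$ supported in $\overline O$ form a Fr\'echet space, so $f_0=\sum_k\epsilon_k\varphi_k$ converges in it for suitable $\epsilon_k>0$. As $\supp f_0=\overline O$, Theorem \ref{thm:main} applies to $f_0$. Take $f=\delta_{s_1^{-1}}*f_0$.
\end{proof}

\begin{remark}
Left translation is a representation of $\SLt$ on the sequentially complete space $\D(\SLt)$, and a test function acts in it by convolution. Corollary \ref{cor:test} therefore shows that the factorization of smooth and non-quasianalytic vectors in \cite[Theorem 7.1]{DHV} has no analogue on this group, however large the compact support of the factor is allowed to be.
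\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
If $S$ is a quotient of $G$, taking image measures gives a surjective algebra homomorphism $\D(G)\to\D(S)$. By Theorem \ref{thm:intro}, strong factorization fails on $G$ when $\SLt$ is a quotient of $G$.

Conversely, suppose that strong factorization fails. The span $\mathfrak n$ of the toroidal elements is an ideal of the Lie algebra $\mathfrak g$, and it contains the Lie algebra of every compact subgroup. By \cite[Th\'eor\`eme 4.9]{DM}, quoted in the Introduction, $\mathfrak n\neq\mathfrak g$. Choose a maximal proper ideal $\mathfrak m\supseteq\mathfrak n$. Then $\mathfrak s=\mathfrak g/\mathfrak m$ is simple or one-dimensional. Let $S$ be the simply connected group with Lie algebra $\mathfrak s$, and let $K$ be a maximal compact subgroup of $G$. Since $\pi_1(K)\to\pi_1(G)$ is onto, the kernel of the universal covering $\widetilde G\to G$ lies in the connected subgroup of $\widetilde G$ that has the same Lie algebra as $K$. This subgroup is annihilated by $\widetilde G\to S$. So $S$ is a quotient of $G$, and $\mathfrak s$ is simple by our hypothesis.

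By Levi's theorem, $\mathfrak s$ is isomorphic to a subalgebra of $\mathfrak g$ complementary to $\mathfrak m$. This subalgebra contains no copy of $\mathfrak{su}(2)$, because such a copy would generate a compact subgroup and hence lie in $\mathfrak m$. The only real simple Lie algebra without a copy of $\mathfrak{su}(2)$ is $\mathfrak{sl}(2,\R)$. Thus $S=\SLt$.

Finally, let $G$ be semisimple and let $G\to\SLt$ be a quotient map. The ideal complementary to the Lie algebra of the kernel generates a normal subgroup. It covers the simply connected group $\SLt$, so it maps isomorphically onto it and is a direct factor of $G$.
\end{proof}

\section{The theorem of supports for analytic perturbations of addition}\label{sec:stability}

In this section we prove the following result. It is essential that the constants do not depend on the two distributions.

\begin{theorem}\label{thm:stability}
For each $n\geq1$ there are $L>2$, $\epsilon_0\in(0,1]$, and $C_0>0$ with the following property. Let $0<\epsilon\leq\epsilon_0$ and let
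\[
m\colon\{z=(a,b)\in\C^n\times\C^n\mid |z|<L\}\to\C^n
\]
be holomorphic, real at real points, and such that $|m(a,b)-a-b|\leq\epsilon$. Let $g,h\in\E'(\R^n)$ be nonzero and supported in $\Ball_1$, and let $f$ be the image of $g\otimes h$ under $m$. Then $f\neq0$ and
\[
H_f(\theta)\geq H_g(\theta)+H_h(\theta)-C_0\epsilon,\qquad \theta\in\R^n,\ |\theta|=1 .
\]
\end{theorem}

The idea is that, at most large complex frequencies $\xi$, the distribution $e^{\xi\cdot a}g$ acts on holomorphic functions like a narrow Gaussian centered at a complex point. We look for two such frequencies, one for $g$ and one for $h$, that match the differential of $m$ at the two centers. The Laplace transform of $f$ can then be evaluated without cancellation.

The frequencies will come from the $W^{2,\epsilon}$ estimate of Lin \cite{Lin} and Caffarelli and Cabr\'e \cite{CC}. We use the following case of it, which is \cite[Proposition 3.1]{ASS} for the Laplacian, applied to $-u$.

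\begin{lemma}[\cite{ASS}]\label{lem:lin}
Given $d\geq2$ and $\kappa>0$, there is $t>0$ with the following property. Let $u$ be continuous and subharmonic on the open unit ball of $\R^d$, with $|u|\leq1$. For every $x\in\Ball_{1/2}$ outside a set of measure at most $\kappa$, there is $p\in\R^d$ such that
\[
u(y)\leq u(x)+p\cdot(y-x)+t|y-x|^2,\qquad |y|<1 .
\]
\end{lemma}

\begin{lemma}\label{lem:contact}
Given $d\geq2$ and $\kappa>0$, there is $M\geq1$ with the following property. Let $u$ be subharmonic on $\R^d$, with $e^u$ continuous, $u(0)\geq-2$, and $u(x)\leq1+2|x|$ for all $x$. Then there are a set $E\subseteq\Ball_1$ with $|\Ball_1\setminus E|\leq\kappa$ and an $M$-Lipschitz map $p\colon\R^d\to\Ball_M$ such that, for $x\in E$ and $w\in\R^d$,
\begin{equation}\label{eq:contact}
u(x)\geq-M,\qquad u(x+w)\leq u(x)+p(x)\cdot w+M\min\{|w|,|w|^2\}.
\end{equation}
\end{lemma}
\begin{proof}
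On $\Ball_1$ the function $3-u$ is nonnegative and has mean at most $5$. So, with $S=10|\Ball_1|/\kappa$, the set $\{x\in\Ball_1\mid u(x)\leq-S\}$ has measure at most $\kappa/2$. The function $\tilde u=\max\{u,-S\}$ is continuous and subharmonic, and $|\tilde u|\leq S+7$ on $\Ball_3$. We rescale and apply Lemma \ref{lem:lin}. This gives $t=t(d,\kappa)$, a set $E\subseteq\Ball_1$ with $|\Ball_1\setminus E|\leq\kappa$ on which $u>-S$, and vectors $p(x)$ such that
\[
\tilde u(x+w)\leq u(x)+p(x)\cdot w+t|w|^2,\qquad x\in E,\ |w|\leq1 .
\]
Taking a unit vector $w$ opposite to $p(x)$, we find $|p(x)|\leq S+t+3$. For $|w|\geq1$ we have $u(x+w)\leq5|w|$. Hence \eqref{eq:contact} holds with the constant $M_1=2S+t+8$.

Next, let $x,x'\in E$ and $r=|x-x'|>0$. Put $\ell(y)=u(x)+p(x)\cdot(y-x)$, and define $\ell'$ in the same way from $x'$. On $\Ball_{2r}(x)$ we have
\[
u\leq\min\{\ell,\ell'\}+9M_1r^2=\ell-(\ell-\ell')_++9M_1r^2 .
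\]
The mean of $u$ over this ball is at least $u(x)$, which is the mean of $\ell$. So the mean of $(\ell-\ell')_+$ is at most $9M_1r^2$. The same bound holds for the mean of $(\ell'-\ell)_+$ over $\Ball_{2r}(x')$. Both balls contain $\Ball_r(x)$, so the mean of $|\ell-\ell'|$ over $\Ball_r(x)$ is at most $18\cdot2^dM_1r^2$. Since $\ell-\ell'$ is affine, this mean is at least $c_d\,r\,|p(x)-p(x')|$, with $c_d>0$ depending only on $d$. Thus $p$ is $M$-Lipschitz on $E$ for some $M=M(d,\kappa)\geq M_1$. Extend it to $\R^d$ by Kirszbraun's theorem and compose with the nearest point projection onto $\Ball_M$.
\end{proof}

The next lemma makes the comparison with a Gaussian precise.

\begin{lemma}\label{lem:gauss}
Let $M',T>0$ and $K=3e^2d$. Let $P$ be entire on $\C^d$ and let $\phi$ be holomorphic near the polydisc $|z|_\infty\leq KM'$. Suppose that $P(0)=\phi(0)=1$ and
\[
\log|P(w)|\leq M'\min\Big\{|w|_\infty,\frac{|w|_\infty^2}{T}\Big\},\qquad
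\log|\phi(z)|\leq\frac{T|z|_\infty^2}{K^2M'}
\]
for $w\in\C^d$ and $|z|_\infty\leq KM'$. Then the series $\sum_{\gamma\in\N^d}\partial^\gamma P(0)\,\partial^\gamma\phi(0)/\gamma!$ converges absolutely, and its sum has modulus at least $1/2$.
\end{lemma}
\begin{proof}
Let $\gamma$ have length $k\geq1$. Put
\[
r_1=\max\big\{\sqrt{kT/M'},\,k/M'\big\},\qquad r_2=Kk/r_1=K\min\big\{\sqrt{kM'/T},\,M'\big\}.
\]
Then $|P|\leq e^k$ on the polydisc of radius $r_1$, and $|\phi|\leq e^k$ on the polydisc of radius $r_2$. By Cauchy's inequalities and $\gamma!\leq k^k$, the term with index $\gamma$ has modulus at most $k^k(r_1r_2)^{-k}e^{2k}=(3d)^{-k}$. There are at most $d^k$ indices of length $k$, and $\sum_{k\geq1}3^{-k}=1/2$. The term with $\gamma=0$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $d=2n$ and identify $\C^n$ with $\R^d$. Fix $\kappa>0$ with $2^{d+1}\kappa<|\Ball_{1/2}|$, where the ball lies in $\R^d$. Let $M$ be given by Lemma \ref{lem:contact}, and set
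\[
M'=2dM,\qquad K=3e^2d,\qquad L=2M+\sqrt d\,KM'+2 .
\]
Below, $C$ denotes constants that depend only on $n$. Write $q(a,b)=m(a,b)-a-b$. By Cauchy's inequalities, the first and second derivatives of $q$ are bounded by $C\epsilon$ for $|z|\leq L-1$. We put $\rho=\Lambda\epsilon$, where $\Lambda\geq1$ is a large constant depending only on $n$, and $\epsilon_0=1/\Lambda$. Thus $\rho\leq1$. Fix a unit vector $\theta\in\R^n$.

\emph{Step 1: normalization.} For $\omega\in i\R^n$ and $R>0$, let $\theta_R=\theta+\omega/R$ and $T=\rho R$, and define the plurisubharmonic functions
\[
u(x)=\frac{\log|\widehat g(R\theta_R+Tx)|-RH_g(\theta)}{T},\qquad
v(x)=\frac{\log|\widehat h(R\theta_R+Tx)|-RH_h(\theta)}{T}
\]
on $\C^n$. Apply Lemma \ref{lem:large} to the Euclidean convolution of $g$ and $h$, and use the classical theorem of supports. We obtain an $\omega$ such that $u(0)+v(0)\geq-1$ along a sequence $R\to\infty$. From now on $R$ is a large member of this sequence, so that $|\theta_R|\leq2$. Since $H_g$ and $H_h$ are $1$-Lipschitz, \eqref{eq:PW} gives $u(x),v(x)\leq1+2|x|$ for all $x$ once $R$ is large. In particular, $u(0),v(0)\geq-2$.

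We apply Lemma \ref{lem:contact} to $u$ and $v$, writing real linear forms on $\C^n$ as $w\mapsto\Re(\alpha\cdot w)$. This yields sets $E_g,E_h\subseteq\Ball_1$, each with complement of measure at most $\kappa$ in $\Ball_1$, and $M$-Lipschitz maps $\alpha,\beta\colon\C^n\to\C^n$ bounded by $M$. If $x\in E_g$ and $\xi=\theta_R+\rho x$, then
\begin{gather}
\log|\widehat g(R\xi)|\geq R\,(H_g(\theta)-M\rho),\label{eq:lower}\\
\log\Big|\frac{\widehat g(R\xi+w)}{\widehat g(R\xi)}\,e^{-\alpha(x)\cdot w}\Big|\leq M\min\Big\{|w|,\frac{|w|^2}{T}\Big\},\qquad w\in\C^n .\label{eq:upper}
\end{gather}
The same estimates hold for $h$, $E_h$, and $\beta$.

\emph{Step 2: matching the frequencies.} For $s\in\Ball_{1/2}\subset\C^n$, let $\zeta_s=\theta_R+\rho s$, so that $|\zeta_s|\leq3$. For $X=(x,y)\in\C^n\times\C^n$ define
\[
N(s,X)=\rho^{-1}\,\nabla(\zeta_s\cdot q)\big(\alpha(x),\beta(y)\big)\in\C^{2n},
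\]
where $\nabla$ is the holomorphic gradient. The supremum and the Lipschitz constant of $N$ are at most $C/\Lambda$. So, for $\Lambda$ large,
\[
|N|\leq\tfrac1{10},\qquad |N(s,X)-N(s',X')|\leq\tfrac1{10}\big(|s-s'|+|X-X'|\big).
\]
By the contraction principle, the equation
\begin{equation}\label{eq:fixed}
X=(s,s)+N(s,X)
\end{equation}
has a unique solution $X(s)=(x(s),y(s))$, and this solution is $2$-Lipschitz in $s$. Consequently $x(s)-s$ is $\frac3{10}$-Lipschitz, whence $|x(s)-x(s')|\geq\frac12|s-s'|$. Also $x(s)\in\Ball_1$. The set of $s$ with $x(s)\notin E_g$ therefore has measure at most $2^d\kappa$, and the same holds for $y(s)$ and $E_h$. By the choice of $\kappa$, there is an $s$ with $x=x(s)\in E_g$ and $y=y(s)\in E_h$. Set
\[
\zeta=\zeta_s,\quad\xi=\theta_R+\rho x,\quad\eta=\theta_R+\rho y,\quad z_0=(\alpha(x),\beta(y)).
\]
Equation \eqref{eq:fixed} says precisely that $(\xi,\eta)=\nabla(\zeta\cdot m)(z_0)$.

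\emph{Step 3: evaluation of $\widehat f(R\zeta)$.} The polydisc $|z-z_0|_\infty\leq KM'$ lies in $\{|z|\leq L-2\}$ and contains $\supp(g\otimes h)$ in its interior. On it, Taylor's formula gives
\[
\zeta\cdot m(z)=\tau+(\xi,\eta)\cdot z+\Psi(z-z_0),
\]
where $\tau=\zeta\cdot q(z_0)-\nabla(\zeta\cdot q)(z_0)\cdot z_0$, and $\Psi$ is the remainder in the first order Taylor expansion of $\zeta\cdot q$ at $z_0$. Hence $|\tau|\leq C\epsilon$ and $|\Psi(z)|\leq C\epsilon|z|_\infty^2$. Since $R\epsilon=T/\Lambda$, the function $\phi=e^{R\Psi}$ satisfies the hypothesis of Lemma \ref{lem:gauss} if $\Lambda$ is large. By \eqref{eq:upper}, so does
\[
P(w)=e^{-w\cdot z_0}\,\frac{\widehat g(R\xi+w')\,\widehat h(R\eta+w'')}{\widehat g(R\xi)\,\widehat h(R\eta)},\qquad w=(w',w'').
\]
Observe that
\[
\big\langle g\otimes h,\,e^{R(\xi,\eta)\cdot z}(z-z_0)^\gamma\big\rangle=\widehat g(R\xi)\,\widehat h(R\eta)\,\partial^\gamma P(0).
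\]
The Taylor series of $\phi(z-z_0)$ at $z_0$ converges with all its derivatives near $\supp(g\otimes h)$. Therefore
\[
\widehat f(R\zeta)=\big\langle g\otimes h,e^{R\zeta\cdot m}\big\rangle
=e^{R\tau}\,\widehat g(R\xi)\,\widehat h(R\eta)\sum_\gamma\frac{\partial^\gamma P(0)\,\partial^\gamma\phi(0)}{\gamma!}.
\]
Lemma \ref{lem:gauss} and \eqref{eq:lower} now yield
\[
\log|\widehat f(R\zeta)|\geq R\big(H_g(\theta)+H_h(\theta)-2M\rho-C\epsilon\big)-\log2 .
\]
In particular, $f\neq0$. On the other hand, $\supp f\subseteq\Ball_3$ and $|\Re\zeta-\theta|\leq\rho$, so \eqref{eq:PW} gives $\log|\widehat f(R\zeta)|\leq R(H_f(\theta)+3\rho)+O(\log R)$. Divide by $R$ and let $R\to\infty$.
\end{proof}

\section{Supports of convolutions on ordered Lie groups}\label{sec:ordered}

By a \emph{flag} in a Lie group $G$ we mean a chain of closed subgroups
\[
G=G_0\supset G_1\supset\dots\supset G_n=\{e\}
\]
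such that each $G_{j-1}/G_j$ is diffeomorphic to $\R$, together with an orientation of each of these lines. The subgroups need not be normal. They are connected, so $G_{j-1}$ acts on the line $G_{j-1}/G_j$ by increasing maps. Call $c\in G_{j-1}\setminus G_j$ positive if $cG_j$ lies on the positive side of the base point. The positive elements form a semigroup, and we obtain a left-invariant total order by declaring $c<c'$ when $c^{-1}c'$ is positive. Every nonempty compact set has a largest element, found by maximizing along the $n$ lines in turn.

For finitely supported measures, the next theorem is the familiar leading term argument in the group ring of an ordered group. For distributions, the leading point may be an accumulation point of the support, where the distribution may vanish to infinite order.

\begin{theorem}\label{thm:leading}
Let $G$ be a Lie group ordered by a flag. If $g,h\in\E'(G)$ are nonzero, then
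\[
\max(\supp g\cdot\supp h)\in\supp(g*h).
\]
\end{theorem}
\begin{proof}
Write $A=\supp g$ and $B=\supp h$. Let $b_0=\max B$, and let $a_0\in A$ be such that $a_0b_0=\max(Ab_0)$. By left invariance, $a_0b_0=\max(AB)$. Replace $g$ by $\delta_{(a_0b_0)^{-1}}*g*\delta_{b_0}$ and $h$ by $\delta_{b_0^{-1}}*h$. We may then assume that $\max A=\max B=e$, and we must show that $e\in\supp(g*h)$. If $a\in A$, $b\in B$, and $ab=e$, then $e=ab\leq a\leq e$, so $a=b=e$. By compactness and Lemma \ref{lem:cutoff}, we may thus assume that $A$ and $B$ lie in any prescribed neighborhood of $e$.

Choose $X_j$ in the Lie algebra of $G_{j-1}$ whose image points in the positive direction of $G_{j-1}/G_j$. Near $e$ we use the analytic coordinates $x\mapsto\exp(x_1X_1)\cdots\exp(x_nX_n)$. In them, $G_j$ is given by $x_1=\dots=x_j=0$, and $x$ is positive exactly when its first nonzero coordinate is positive. Write the product as $m(a,b)=a+b+q(a,b)$. The component $q_j$ vanishes to second order at the origin. It also vanishes when $a_k=b_k=0$ for all $k\leq j$, because $G_j$ is a subgroup. Hence, for small complex $(a,b)$,
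\begin{equation}\label{eq:triangular}
|q_j(a,b)|\leq C_1|(a,b)|\max_{k\leq j}(|a_k|+|b_k|).
\end{equation}
We may assume that $C_1|(a,b)|\leq1/10$ on $A\times B$.

Let $\delta=1/(40n)$ and let $\lambda_n>0$ be small. We choose $\lambda_n\geq\lambda_{n-1}\geq\dots\geq\lambda_1>0$, in this order, so that for each $j$
\begin{equation}\label{eq:scales}
x\in A\cup B\ \text{ and }\ |x_k|\leq\lambda_{j-1}\text{ for all }k<j\quad\Longrightarrow\quad x_j\leq\delta\lambda_j .
\end{equation}
For $j=1$ this is automatic. If no $\lambda_{j-1}$ worked for some $j>1$, compactness would give a point of $A\cup B$ with $x_1=\dots=x_{j-1}=0$ and $x_j>0$. Such a point is positive, which is impossible.

Let $Q=\{x\mid|x_j|\leq\lambda_j\text{ for all }j\}$. We claim that
\begin{equation}\label{eq:box}
a\in A,\quad b\in B,\quad m(a,b)\in\tfrac14Q\quad\Longrightarrow\quad a,b\in\tfrac12Q .
\end{equation}
Suppose inductively that $|a_k|+|b_k|\leq\lambda_k/2$ for $k<j$. Then $a_j,b_j\leq\delta\lambda_j$ by \eqref{eq:scales}. Together with \eqref{eq:triangular}, this gives
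\[
|a_j|+|b_j|\leq|a_j+b_j|+4\delta\lambda_j\leq\tfrac14\lambda_j+\tfrac1{10}\big(|a_j|+|b_j|+\lambda_j\big)+\tfrac1{10}\lambda_j .
\]
So $|a_j|+|b_j|\leq\lambda_j/2$, which proves \eqref{eq:box}.

Take a smooth $\chi$ supported in $Q$ and equal to $1$ near $\frac12Q$, and put $g_1=\chi g$, $h_1=\chi h$. By \eqref{eq:box} and Lemma \ref{lem:cutoff}, $g_1*h_1=g*h$ in the interior of $\frac14Q$. In the rescaled coordinates $\tilde x_j=x_j/(\sqrt n\,\lambda_j)$, both $g_1$ and $h_1$ are supported in $\Ball_1$, and both supports contain $0$. By \eqref{eq:triangular}, the rescaled multiplication satisfies the hypothesis of Theorem \ref{thm:stability} with $\epsilon=O(\lambda_n)$. We apply that theorem with $\theta=(1,\dots,1)/\sqrt n$. For $\lambda_n$ small, we obtain $c\in\supp(g_1*h_1)$ with $\sum_jc_j/\lambda_j\geq-\delta$. On the other hand, $c$ is a product of points of $A\cap Q$ and $B\cap Q$, so \eqref{eq:scales} gives $c_j/\lambda_j\leq2\delta+\sqrt n\,\epsilon\leq3\delta$ for every $j$. It follows that
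\[
|c_j|\leq3n\delta\lambda_j<\lambda_j/4,\qquad j=1,\dots,n .
\]
Hence $c\in\supp(g*h)$. Letting $\lambda_n\to0$, we conclude that $e\in\supp(g*h)$.
\end{proof}

\begin{corollary}\label{cor:supports}
Let $g,h\in\E'(\SLt)$ be nonzero, with supports $A$ and $B$. For every $x\in\R$,
\[
\max_{c\in\supp(g*h)}cx=\max_{c\in AB}cx\qquad\text{and}\qquad\min_{c\in\supp(g*h)}cx=\min_{c\in AB}cx .
\]
\end{corollary}
\begin{proof}
Let $G_1$ be the stabilizer of $x$. It is isomorphic to the group of increasing affine maps, and we let $G_2$ be its subgroup of translations. With any orientations, $\SLt\supset G_1\supset G_2\supset\{e\}$ is a flag, whose first line is identified with $\R$ by $c\mapsto cx$. Depending on the orientation of this line, the largest element of $AB$ maximizes or minimizes $cx$. Apply Theorem \ref{thm:leading}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now argue as in Ostrowski's irreducibility criterion, by which a polynomial with an indecomposable Newton polytope has only trivial factors \cite{Ostrowski}. In $\R^n$ every convex set is a sum of two smaller homothetic copies of itself, so an argument of this kind can never apply to a test function. It applies on $\SLt$ because the hyperbolic plane has no homotheties.

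\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=\supp g$ and $B=\supp h$. By \eqref{eq:support} and Corollary \ref{cor:supports},
\begin{equation}\label{eq:AB}
AB\subseteq K_\Delta .
\end{equation}
Since $s_j\in\supp f\subseteq AB$, we can write $s_j=a_jb_j$ with $a_j\in A$ and $b_j\in B$. Suppose that $s_jx=s_+x$. By \eqref{eq:AB}, $a_jbx\leq a_jb_jx$ for every $b\in B$, and $a_j$ is increasing. The same reasoning applies to $s_-$. Thus
\begin{equation}\label{eq:extreme}
s_jx=s_+x\ \Longrightarrow\ b_jx=\max_{b\in B}bx,\qquad
s_jx=s_-x\ \Longrightarrow\ b_jx=\min_{b\in B}bx .
\end{equation}

For $j\neq k$, let $\ell_{jk}$ be the line through $p_j$ and $p_k$, and let $x\in\R$ lie over one of its endpoints. Then $s_jx=s_kx$. As two of the three numbers $s_1x,s_2x,s_3x$ coincide, their common value is $s_+x$ or $s_-x$. By \eqref{eq:extreme}, $b_jx=b_kx$. Hence
\begin{equation}\label{eq:fix}
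b_j^{-1}b_k\text{ and }s_j^{-1}s_k\text{ fix every point of $\R$ over an endpoint of }\ell_{jk}.
\end{equation}
Let $t_{jk}$ be the image of $b_j^{-1}b_k$ in $\mathrm{PSL}(2,\R)$. By (H2),
\[
t_{12}=\iota_q\iota_{p_2},\qquad t_{23}=\iota_{p_2}\iota_{q'},\qquad\text{with } q\in\ell_{12},\ q'\in\ell_{23}.
\]
So $t_{13}=t_{12}t_{23}=\iota_q\iota_{q'}$. There are two cases.

Suppose that $q=q'$. Then both points equal $p_2$, so $t_{12}$ and $t_{23}$ are trivial. By \eqref{eq:fix}, their lifts $b_1^{-1}b_2$ and $b_2^{-1}b_3$ have fixed points, and therefore $b_1=b_2=b_3$. Now \eqref{eq:extreme} gives $\max_{b\in B}bx=b_1x=\min_{b\in B}bx$ for every $x$. Thus $B=\{b_1\}$.

Suppose that $q\neq q'$. Since $t_{13}$ fixes the endpoints of $\ell_{13}$, (H1) shows that $q,q'\in\ell_{13}$. This forces $q=p_1$ and $q'=p_3$. So $b_1^{-1}b_2$ and $s_1^{-1}s_2$ lift the same isometry, and by \eqref{eq:fix} they are equal. Likewise, $b_2^{-1}b_3=s_2^{-1}s_3$. These identities mean that $a_1=a_2=a_3$. Let $a\in A$ and $x\in\R$, and choose $j$ with $s_jx=s_+x$. By \eqref{eq:AB},
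\[
aa_1^{-1}(s_+x)=ab_jx\leq s_+x .
\]
As $s_+$ is onto, $aa_1^{-1}y\leq y$ for all $y\in\R$. Using $s_-$, we get the opposite inequality. Thus $A=\{a_1\}$.
\end{proof}

\section{Factorization with small supports}\label{sec:local}

Let $G$ be any Lie group of dimension $n\geq1$. We identify a neighborhood of $e$ with a ball in $\R^n$ through the exponential map, and we write the product as $m(a,b)=a+b+q(a,b)$. Since $q(a,0)=q(0,b)=0$, we have, for small complex $a,b$,
\begin{equation}\label{eq:BCH}
|q(a,b)|\leq C_1|a||b|,\qquad\|\partial_aq(a,b)\|\leq C_1|b|,\qquad\|\partial_bq(a,b)\|\leq C_1|a| .
\end{equation}
Let $\D_r$ be the Fr\'echet space of smooth measures supported in $\Ball_r$. In this section we identify them with functions by means of Lebesgue measure. We shall prove:

\begin{theorem}\label{thm:meager}
Let $n\geq2$. There is $r_0>0$ such that, for all sufficiently small $r>0$, the set $\D_r\cap(\D_{r_0}*\D_{r_0})$ is meager in $\D_r$.
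\end{theorem}

By Baire's theorem, this gives the negative part of Theorem \ref{thm:local}. The positive part is trivial in dimension $0$. In dimension $1$, the group is locally isomorphic to $\R$. A nonzero $f\in\D((-r,r))$ equals $g*h$ with $g,h\in\D(\R)$ by \cite{Yul}. Translate $g$ and $h$ in opposite directions so that the convex hull of $\supp g$ is centered at $0$. By Titchmarsh's theorem, both factors are then supported in $(-r,r)$.

The number $r_0$ comes from the following theorem of supports, which needs no order on $G$.

\begin{proposition}\label{prop:balls}
There is $r_0>0$ with the following property. If $g,h\in\E'(G)$ are nonzero and supported in $\Ball_{r_0}$, then every point of maximal norm in $\supp g\cdot\supp h$ belongs to $\supp(g*h)$.
\end{proposition}
\begin{proof}
Throughout, $r_0$ is small in terms of $G$ alone. Let $c_0=a_0b_0$ be such a point, with $a_0\in\supp g$ and $b_0\in\supp h$. Then $|c_0|\leq3r_0$. Replace $g$ by $\delta_{c_0^{-1}}*g*\delta_{b_0}$ and $h$ by $\delta_{b_0^{-1}}*h$, and call the new supports $A$ and $B$. Both contain $0$, so
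\[
A\cup B\subseteq AB\subseteq c_0^{-1}\Ball_{|c_0|}\subseteq\Ball_{9r_0}.
\]
We must show that $0\in\supp(g*h)$.

The function $\psi(x)=|m(c_0,x)|^2-|c_0|^2$ is nonpositive on $A\cup B$. It satisfies $\psi(0)=0$ and $|\nabla\psi(0)|\leq9r_0$, and its Hessian dominates the identity on $\Ball_{9r_0}$. So $|x|^2\leq-2\nabla\psi(0)\cdot x$ on $A\cup B$. After a rotation of the coordinates, and with $\kappa=18r_0$,
\begin{equation}\label{eq:parabola}
x_1\leq0\quad\text{and}\quad|x|^2\leq\kappa|x_1|,\qquad x\in A\cup B .
\end{equation}
By \eqref{eq:BCH}, it follows that $m_1(a,b)\leq-\frac12(|a_1|+|b_1|)$ on $A\times B$.

Let $\eta\in(0,\kappa)$ be small. Let $\chi$ be a smooth function of $x_1$ that equals $1$ near $[-\eta/2,\eta/2]$ and is supported in $[-\eta,\eta]$. Put $g_1=\chi g$ and $h_1=\chi h$. By Lemma \ref{lem:cutoff}, $g_1*h_1=g*h$ on $\{x_1>-\eta/4\}$. Divide $x_1$ by $2\eta$ and the other coordinates by $2\sqrt{\kappa\eta}$. By \eqref{eq:parabola}, the rescaled $g_1$ and $h_1$ are supported in $\Ball_1$. By \eqref{eq:BCH}, the rescaled multiplication satisfies the hypothesis of Theorem \ref{thm:stability} with $\epsilon=2C_1L^2\kappa$. We may assume that $\epsilon\leq\epsilon_0$ and $C_0\epsilon<1/8$. Applied in the direction of the first coordinate, the theorem gives $c\in\supp(g_1*h_1)$ with $c_1>-\eta/4$. Thus $c\in\supp(g*h)$, and $|c|=O(\sqrt\eta)$. Let $\eta\to0$.
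\end{proof}

The rest of the proof is a count of degrees of freedom. It starts from a loss of volume, which is where we use $n\geq2$.

\begin{lemma}\label{lem:volume}
Let $n\geq2$ and let $r$ be sufficiently small. Let $A,B\subset G$ be compact sets with nonempty interiors such that $AB\subseteq\Ball_r$. After replacing $(A,B)$ by $(Ac^{-1},cB)$ for a suitable $c\in G$, we have $A,B\subseteq\Ball_{3r}$ and
\begin{equation}\label{eq:volume}
\Big(\max_{A\times B}\|\partial_am\|\Big)^n|A|+\Big(\max_{A\times B}\|\partial_bm\|\Big)^n|B|<|\Ball_r| .
\end{equation}
\end{lemma}
\begin{proof}
Taking $c\in A$, we arrange that $0\in A$. Then $B\subseteq\Ball_r$ and $A\subseteq\Ball_{3r}$. If $\diam A>\diam B$, we translate once more so that $0\in B$, which changes the diameters by factors $1+O(r)$. In that case we also interchange $A$ and $B$ and pass to the opposite multiplication; this affects neither \eqref{eq:BCH} nor \eqref{eq:volume}. So we may assume that
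\[
0\in A\subseteq\Ball_{3r},\qquad B\subseteq\Ball_r,\qquad 0<\delta:=\diam A\leq(1+O(r))\diam B .
\]
By \eqref{eq:BCH}, $A+B\subseteq\Ball_{r'}$ with $r'=r(1+C_1\delta)$. The parallelogram law gives $\delta^2+(\diam B)^2\leq4r'^2$. Hence $t=\delta/(2r')$ satisfies $0<t\leq3/4$ when $r$ is small.

By the isodiametric inequality, $|A|\leq t^n|\Ball_{r'}|\leq\frac34t\,|\Ball_{r'}|$. The set $B$ lies in the intersection of two balls of radius $r'$ whose centers are $\delta$ apart. This intersection consists of two caps of height $(1-t)r'$, so $|B|\leq(1-t)|\Ball_{r'}|$. The two maxima in \eqref{eq:volume} are at most $1+C_1r$ and $1+C_1\delta$, respectively, and $\delta=O(rt)$. The left side of \eqref{eq:volume} is therefore at most $(1-\frac14t+O(rt))|\Ball_r|$, which is less than $|\Ball_r|$ for small $r$.
\end{proof}

The last lemma is a metric entropy argument of the kind used by Vitushkin and Kolmogorov (see \cite{KT}). Dimensions are counted by volume in phase space, as in \cite{Landau}.

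\begin{lemma}\label{lem:entropy}
Let $\mathcal P,\mathcal P'$ be finite families of open cubes in $\Ball_{4r}$, with unions $\Omega,\Omega'$. Suppose that $\|\partial_am\|<\lambda$ and $\|\partial_bm\|<\mu$ on the closure of $\Omega\times\Omega'$, and that
\[
V:=\lambda^n\sum_{P\in\mathcal P}|P|+\mu^n\sum_{P'\in\mathcal P'}|P'|<|\Ball_r| .
\]
For $N\geq1$, let $Y$ be the set of all $f\in\D_r$ of the form $g*h$, where $g,h$ are measures of total variation at most $N$, supported in $\Omega,\Omega'$ at distance at least $1/N$ from the respective boundaries. Then $Y$ is nowhere dense in $\D_r$.
\end{lemma}
\begin{proof}
Let $\F f(\xi)=\widehat f(-i\xi)$. For $R>0$, put
\[
\|f\|_R=\sup_{\xi\in\R^n,\ |\xi|\leq R}|\F f(\xi)|,\qquad\nu(R)=|\Ball_1|\Big(\frac R{2\pi}\Big)^n .
\]
For a cube $P$ of side $l$, the lattice $\Gamma_P=(2\pi/l)\Z^n$ has $(|P|+o(1))\nu(R)$ points in $\Ball_R$ as $R\to\infty$. Fix $J\in\N$. We estimate the least number $\mathcal N(R)$ of sets of $\|\cdot\|_R$-diameter at most $R^{-J}$ needed to cover $\overline Y$.

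\emph{Upper bound.} Choose $\chi_P\in\D(P)$, $P\in\mathcal P$, whose sum is $1$ at the points of $\Omega$ at distance at least $1/N$ from the boundary. Choose $\chi'_{P'}$ likewise for $\mathcal P'$. For $|\xi|\leq R$, expand
\[
\chi_P(a)\chi'_{P'}(b)\,e^{-i\xi\cdot m(a,b)}=\sum_{k\in\Gamma_P,\ k'\in\Gamma_{P'}}c_{P,P',k,k'}(\xi)\,e^{i(k\cdot a+k'\cdot b)}
\]
in a Fourier series on $P\times P'$. The coefficients are uniformly bounded. If $|k|>\lambda R$ or $|k'|>\mu R$, the gradient of $\xi\cdot m+k\cdot a+k'\cdot b$ is bounded below by a positive multiple of $R+|k|+|k'|$. Integration by parts then shows that these coefficients have total modulus $O(R^{-J-1})$, uniformly in $\xi$.

Thus, for $f=g*h\in Y$ and up to an error $O(R^{-J-1})$, $\F f(\xi)$ is a bilinear expression with $O(R^{2n})$ bounded coefficients in the numbers
\[
\int_Pe^{ik\cdot a}\,dg(a)\quad(|k|\leq\lambda R),\qquad\int_{P'}e^{ik'\cdot b}\,dh(b)\quad(|k'|\leq\mu R).
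\]
There are $(V+o(1))\nu(R)$ of these numbers, each of modulus at most $N$. For large $R$, prescribing each of them within a square of side $R^{-J-2n-1}$ confines $f$ to a set of diameter at most $R^{-J}$. Since $\|\cdot\|_R$ is continuous on $\D_r$, the closures of these sets cover $\overline Y$. Hence
\begin{equation}\label{eq:entropy-upper}
\log\mathcal N(R)\leq2(J+2n+2)(V+o(1))\,\nu(R)\log R .
\end{equation}

\emph{Lower bound.} Suppose that $\overline Y$ has an interior point $f_0$. Then, for some $l\in\N$ independent of $J$, it contains $f_0+\varphi$ for all $\varphi\in\D_r$ of small enough $C^l$-norm. Choose $\tau\in(0,1)$ and finitely many disjoint closed cubes $Q$ in the interior of $\Ball_r$ such that $V':=\tau^n\sum_Q|Q|>V$. Choose $\chi_Q\in\D_r$ with disjoint supports and with $\chi_Q=1$ on $Q$. Let $W_R$ be the space of functions
\[
\varphi(x)=\sum_Q\ \sum_{k\in\Gamma_Q,\ |k|\leq\tau R}c_{Q,k}\,\chi_Q(x)e^{ik\cdot x}.
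\]
By orthogonality on each $Q$, the vector of coefficients satisfies $|c|\leq C\|\varphi\|_{L^2}$. In particular, $\dim W_R=(V'+o(1))\nu(R)$. The rapid decay of $\F\chi_Q$ shows that the $L^2$-norm of $\F\varphi$ outside $\Ball_R$ is $o(1)|c|$. By Plancherel's theorem, $|c|\leq CR^{n/2}\|\varphi\|_R$ for large $R$, and so
\[
\|\varphi\|_{C^l}\leq CR^{l+n}\|\varphi\|_R,\qquad\varphi\in W_R .
\]
For large $R$, the set $\overline Y-f_0$ therefore contains the ball of radius $R^{-l-n-1}$ in the complex normed space $(W_R,\|\cdot\|_R)$. Comparing volumes, we get
\begin{equation}\label{eq:entropy-lower}
\log\mathcal N(R)\geq2(J-l-n-1)(V'+o(1))\,\nu(R)\log R .
\end{equation}
Since $V'>V$, the bounds \eqref{eq:entropy-upper} and \eqref{eq:entropy-lower} contradict each other when $J$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meager}]
Take $r_0$ from Proposition \ref{prop:balls} and $r$ as in Lemma \ref{lem:volume}. Let $0\neq f=g*h\in\D_r$ with $g,h\in\D_{r_0}$. By Proposition \ref{prop:balls}, $\supp g\cdot\supp h\subseteq\Ball_r$. Replacing $(g,h)$ by $(g*\delta_{c^{-1}},\delta_c*h)$, we may assume that the two supports lie in $\Ball_{3r}$ and satisfy \eqref{eq:volume}. Cover them economically by small open cubes. We find that $f$ belongs to a set $Y$ as in Lemma \ref{lem:entropy}, with cubes having rational vertices, with $\lambda$ and $\mu$ rational, and with $N$ an integer. There are only countably many such sets, and each of them is nowhere dense.
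\end{proof}

\end{document}
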